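\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand\EE{\mathbb E}
\newcommand\PP{\mathbb P}
\newcommand\FF{\mathbb F}
\newcommand\cE{\mathcal E}
\newcommand\cG{\mathcal G}
\newcommand\cR{\mathcal R}
\newcommand\hT{\widehat T}
\newcommand\dhor{\partial_{\mathrm{hor}}}

\begin{document}
\title{Horospherical ratio ergodic theorems:\\ spheres, radial weights and hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bowen and Nevo proved a ratio ergodic theorem along horospherical balls for non-singular actions of free groups, and asked whether it holds along spheres. We show that it does not. For ergodic horospherical relations, any bounded number of spheres may be deleted from each ball, and no unbounded number. We characterize the finitely supported radial weights for which the theorem holds for all quasi-invariant measures. We also extend the theorem to every word hyperbolic group, along sets lying between the horospherical balls of radii $n$ and $n+4\delta$.
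\end{abstract}

\tableofcontents

\section{Introduction}

Let a countable group $G$ act on a standard $\sigma$-finite measure space $(Y,\eta)$, preserving the class of $\eta$. Then $G$ acts isometrically on $L^1(\eta)$ by $\hT^gu(y)=u(g^{-1}y)\frac{dg\eta}{d\eta}(y)$. A ratio ergodic theorem asserts that, for suitable finite sets $F_n\subset G$, the quotients $\sum_{g\in F_n}\hT^gu/\sum_{g\in F_n}\hT^gv$ converge almost everywhere whenever $u,v\in L^1(\eta)$ and $v>0$.

\subsection{Earlier ratio ergodic theorems}

For $\mathbb Z$ this is the classical theorem of Hopf and Hurewicz. It was extended to $\mathbb Z^d$ by Feldman \cite{Fe07} and Hochman \cite{Ho10}. Hochman \cite{Ho13} then showed that it fails along every sequence of balls in a non-abelian free group.

Positive results for larger groups let the sets $F_n$ depend on an auxiliary parameter. For amenable groups, Danilenko \cite{Da19} and Avraham-Re'em and Peterzil \cite{AP24} use random sets supplied by hyperfiniteness. For free groups, Bowen and Nevo \cite{BN14} use a point of the boundary. Their theorem is our starting point.

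\subsection{Horospherical averages for the free group}

Let $\FF$ be free of rank $r\ge2$ and put $q=2r-1$. The boundary $\partial\FF$ consists of the infinite reduced words $\xi=\xi_1\xi_2\cdots$. Its uniform measure $\nu$ gives equal mass to all cylinders of the same length. Put
$$b_\xi(g)=\lim_{t\to\infty}\big(|g^{-1}\xi_1\cdots\xi_t|-t\big),\qquad H_\xi=\{g\in\FF: b_\xi(g)=0\}.$$

A \emph{boundary system} is a space $Y=X\times\partial\FF$, where $X$ is a standard Borel $\FF$-space, with a $\sigma$-finite measure $\eta$ that is quasi-invariant under the diagonal action. The case considered in \cite{BN14} is $\eta=\lambda\times\nu$. The \emph{horospherical relation} $\cR$ on $Y$ has classes $\{g^{-1}(x,\xi):g\in H_\xi\}$. The sums over horospherical spheres and balls are
$$S_ku(x,\xi)=\sum_{g\in H_\xi,\ |g|=2k}\hT^gu(x,\xi),\qquad B_nu=\sum_{k=0}^nS_ku .$$
For $u,v\in L^1(\eta)$ with $v>0$, let $d\eta_v=v\,d\eta$, and let
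$$R(u,v)=\EE_{\eta_v}[u/v\mid\cR]$$
be the conditional expectation on the $\cR$-invariant sets. The main theorem of \cite{BN14} is that $B_nu/B_nv\to R(u,v)$ almost everywhere. Immediately after stating it, the authors ask whether $B_n$ can be replaced by $S_n$. We answer this question.

\begin{thm}[Spheres]\label{thm:spheres}
\begin{enumerate}
\item There are a transitive action of $\FF$ on a countable set $X$ and a set $A\subset X$ with the following properties. For counting measure $\lambda$ and $\eta=\lambda\times\nu$, the relation $\cR$ is ergodic. For every positive $v\in\ell^1(X)$, almost everywhere, the ratio $S_n(1_Av)/S_nv$ equals $0$ infinitely often and equals $1$ infinitely often.
\item Fix a boundary system and a positive $v\in L^1(\eta)$. The ratios $S_nu/S_nv$ have a finite limit a.e.\ for every $u\in L^1(\eta)$ if and only if $\liminf_n S_nv/B_nv>0$ a.e. The limit is then $R(u,v)$.
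\end{enumerate}
\end{thm}

The next theorem locates the threshold between balls and spheres.

\begin{thm}[Deleting spheres from balls]\label{thm:holes}
Let $O_n\subset\{0,\dots,n-1\}$ and $W_n=\sum_{k\le n,\ k\notin O_n}S_k$.
\begin{enumerate}
\item Suppose $\sup_n|O_n|<\infty$. In every boundary system, for all $u,v\in L^1(\eta)$ with $v>0$, we have $W_nu/W_nv\to R(u,v)$ a.e.\ on the conservative part $\{B_nv\to\infty\}$. If moreover $\min O_n\to\infty$, this holds a.e.\ on $Y$.
\item Suppose $\sup_n|O_n|=\infty$. There is a transitive action on a countable set $X$, with counting measure $\lambda$ and with $\cR$ ergodic for $\lambda\times\nu$, and there are a positive $v\in\ell^1(X)$ and $u\in L^1(\lambda\times\nu)$, such that $\limsup_n W_nu/W_nv=\infty$ a.e.
\end{enumerate}
\end{thm}

Part (2) applies however slowly $|O_n|$ grows and wherever the deleted spheres lie. Both counterexamples preserve $\lambda$ and are conservative. They can also be made essentially free and non-atomic (Remark \ref{rem:free}).

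\subsection{Radial weights}

A \emph{weight} is a finitely supported function $w:\{0,1,2,\dots\}\to[0,\infty)$. Put $W_w=\sum_kw(k)S_k$, and define
\begin{equation}\label{eq:energy}
I_0(w)=w(0),\qquad I_k(w)=\min\Big\{I_{k-1}(w),\ \frac{I_{k-1}(w)+(q-1)w(k)}{q}\Big\}.
\end{equation}
This recursion computes the least energy, for the kernel $w$, of a probability measure on a horospherical ball of radius $2k$. Call $w$ \emph{$C$-admissible} if $w(0)>0$ and $w(k)\le C I_k(w)$ for all $k$. Call a sequence of weights $(w_n)$ \emph{ratio ergodic} if $W_{w_n}u/W_{w_n}v\to R(u,v)$ a.e., in every boundary system and for all $u,v\in L^1(\eta)$ with $v>0$.

\begin{thm}[Radial weights]\label{thm:weights}
A sequence of weights $(w_n)$ is ratio ergodic if and only if
\begin{enumerate}
\item[(a)] $w_n(0)>0$ for large $n$, and $w_n(k)/w_n(0)\to1$ for every $k$;
\item[(b)] for some $C$, the weight $w_n$ is $C$-admissible for all large $n$.
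\end{enumerate}
\end{thm}

Non-zero non-increasing weights are $1$-admissible. In general, a deleted sphere must be paid for by a factor $1/q$ in all later weights. Our proof that (b) is necessary uses a non-uniform measure on $\partial\FF$. Theorem \ref{thm:holes}(2) does not. A different family of averaging sets, namely backward trees of a probability preserving map, is treated by Tserunyan and Zomback \cite{TZ}.

\subsection{Hyperbolic groups}

Let $\Gamma$ be an infinite word hyperbolic group, with any word metric $d$, and put $|g|=d(e,g)$. Fix an integer $\delta\ge0$ such that, for all $x,y,z,t\in\Gamma$,
\begin{equation}\label{eq:four}
d(x,z)+d(y,t)\le\max\{d(x,y)+d(z,t),\ d(y,z)+d(x,t)\}+\delta .
\end{equation}
The horofunction boundary $\dhor\Gamma$ is the compact space of pointwise limits $h$ of $d(\cdot,z)-|z|$ as $z\to\infty$. The group acts on it by $(gh)(x)=h(g^{-1}x)-h(g^{-1})$. Put $H_h=\{g:h(g)=0\}$, and define $\cR$ and $R(u,v)$ on $X\times\dhor\Gamma$ as before.

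\begin{thm}[Hyperbolic groups]\label{thm:hyp}
There are finite sets $F_n(h)$, Borel in $h\in\dhor\Gamma$, with
$$\{g\in H_h:|g|\le n\}\subset F_n(h)\subset\{g\in H_h:|g|\le n+4\delta\},$$
such that the following holds. For every standard Borel $\Gamma$-space $X$, every $\sigma$-finite quasi-invariant measure $\eta$ on $X\times\dhor\Gamma$, and all $u,v\in L^1(\eta)$ with $v>0$,
$$\frac{\sum_{g\in F_n(h)}\hT^gu(x,h)}{\sum_{g\in F_n(h)}\hT^gv(x,h)}\longrightarrow R(u,v)(x,h)\quad\text{a.e.}$$
\end{thm}

For a free group with a free basis we have $\delta=0$, and this is the theorem of \cite{BN14}. In general one cannot take the balls themselves, even for a free group with another generating set (Example \ref{ex:balls}).

Horospherical averages for probability preserving actions of hyperbolic groups were used in \cite{BN15}. Hyperfiniteness of the boundary action \cite{MS20,NV} provides exhaustions by finite sets to which the martingale theorem applies. The additional point in Theorem \ref{thm:hyp} is that the sets lie within a bounded error of the ball, at every boundary point and every radius.

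\subsection{Organization of the paper}

In \S\ref{sec:er} we prove a weighted ratio ergodic theorem and a divergence criterion for equivalence relations. In \S\ref{sec:free} we apply them to the free group. The counterexamples for the uniform measure are built in \S\ref{sec:counter}. Hyperbolic groups are treated in \S\ref{sec:hyp}.

\section{A weighted ratio ergodic theorem for equivalence relations}\label{sec:er}

Let $\cE_0\subset\cE_1\subset\cdots$ be quasi-invariant Borel equivalence relations with finite classes on $(Y,\eta)$, with union $\cR$. We call the $\cE_k$-class $[y]_k$ a \emph{class of level $k$}. Let $D$ be the Radon--Nikodym cocycle, normalized so that for group actions $\hT^gu(y)=u(g^{-1}y)D(g^{-1}y,y)$.

The \emph{mass} of a finite subset $Q$ of the $\cR$-class of $y$ is $u(Q)=\sum_{y'\in Q}u(y')D(y',y)$. Changing the base point $y$ multiplies all masses by a common factor. Put $B_ku(y)=u([y]_k)$, $S_0=B_0$ and $S_k=B_k-B_{k-1}$. For $u,v\in L^1(\eta)$ with $v>0$, the reverse martingale theorem gives
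\begin{equation}\label{eq:mart}
\frac{B_ku}{B_kv}=\EE_{\eta_v}[u/v\mid\cE_k]\longrightarrow R(u,v)\quad\text{a.e.\ and in }L^1(\eta_v);
\end{equation}
compare \cite[Theorem 2.1]{BN14}. In particular $\int u\,d\eta=\int(B_ku/B_kv)\,d\eta_v$. So an inequality between masses which holds in every class of level $k$ can be integrated.

For the rest of this section, assume that $\cE_0$ is equality and that each class of level $k\ge1$ is the union of $q\ge2$ classes of level $k-1$, its \emph{subclasses}. Then $d(y,y')=\min\{k:y'\in[y]_k\}$ is an ultrametric on each $\cR$-class. We define $W_w$ and admissibility as in the introduction.

\begin{thm}\label{thm:pointwise}
Let $w_n$ be $C$-admissible weights, and let $u,v\in L^1(\eta)$ with $v>0$. Then $W_{w_n}u/W_{w_n}v\to R(u,v)$ at almost every point where
\begin{equation}\label{eq:flat}
\frac{w_n(k)-w_n(0)}{W_{w_n}v}\longrightarrow0\quad\text{for every }k.
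\end{equation}
\end{thm}

The main ingredient is the following inequality.

\begin{thm}[$L^1$ maximal inequality]\label{thm:maximal}
For $w_n,u,v$ as above and $t>0$,
$$\eta_v\Big\{\sup_n\frac{W_{w_n}|u|}{W_{w_n}v}>t\Big\}\le\frac{1+2C}{t}\,\|u\|_{L^1(\eta)}.$$
\end{thm}

\subsection{A dense set of good functions}

\begin{proof}[Proof of Theorem \ref{thm:pointwise} assuming Theorem \ref{thm:maximal}]
Write $R=R(u,v)$ and $u_m=u-vB_mu/B_mv$. Then $B_ku_m=0$ for $k\ge m$, so
$$W_{w_n}u_m=\sum_{k\le m}(w_n(k)-w_n(0))S_ku_m .$$
Since $R$ is invariant, $W_{w_n}(Rv)=R\,W_{w_n}v$. Hence, wherever \eqref{eq:flat} holds,
$$\limsup_n\Big|\frac{W_{w_n}u}{W_{w_n}v}-R\Big|\le\sup_n\frac{W_{w_n}|u-Rv-u_m|}{W_{w_n}v}.$$
By \eqref{eq:mart}, $\|u-Rv-u_m\|_1\to0$ as $m\to\infty$. So the right side tends to $0$ in measure, by Theorem \ref{thm:maximal}.
\end{proof}

\subsection{An energy estimate}

We shall use a different weight at each point. The next lemma bounds all the resulting potentials from below at once.

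\begin{lem}\label{lem:energy}
Let $b$ be a finite measure on a class $Q$ of level $k$. There is a function $c:Q\to[0,\infty)$ with $\sum_xb(x)c(x)\ge b(Q)^2/2$ such that, for every weight $w$ and every $x\in Q$,
$$\sum_{y\in Q}w(d(x,y))\,b(y)\ge I_k(w)\,c(x).$$
\end{lem}

\begin{proof}
Put $s_j(x)=b\{y:d(x,y)=j\}$. Define $c_0(x)=b(x)$ and
$$c_j(x)=\min\{q\,c_{j-1}(x),\ c_{j-1}(x)+s_j(x)\},$$
and let $c=c_k$.

We first show by induction that $\sum_{i\le j}w(i)s_i\ge I_jc_j$, where $I_j=I_j(w)$. The case $j=0$ is an equality. Write $c_j-c_{j-1}=\theta(q-1)c_{j-1}$ with $\theta\in[0,1]$, and note that this quantity is at most $s_j$. By \eqref{eq:energy},
\begin{align*}
\sum_{i\le j}w(i)s_i&\ge(1-\theta)I_{j-1}c_{j-1}+\theta\big(I_{j-1}+(q-1)w(j)\big)c_{j-1}\\
&\ge(1-\theta+\theta q)I_jc_{j-1}=I_jc_j .
\end{align*}

Next we show that $b\{x\in P:c_j(x)\le t\}\le t$ for every class $P\subset Q$ of level $j$ and every $t\ge0$. This is clear for $j=0$. Let $P_1,\dots,P_q$ be the subclasses of $P$, and put $\sigma_i=b(P\setminus P_i)$. On $P_i$, the inequality $c_j\le t$ says that $c_{j-1}\le\max\{t/q,\,t-\sigma_i\}$. If this maximum equals $t/q$ for all $i$, the inductive hypothesis bounds the total mass by $q\cdot t/q$. Otherwise choose $i$ with $t-\sigma_i>t/q$. Then $P_i$ contributes at most $t-\sigma_i$, and the other subclasses contribute at most $\sigma_i$.

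Finally, $\sum_xb(x)c(x)=\int_0^\infty b\{c>t\}\,dt\ge\int_0^{b(Q)}(b(Q)-t)\,dt=b(Q)^2/2$.
\end{proof}

\subsection{The weak-type ratio maximal inequality}

We replace the covering argument by an equilibrium measure and a maximum principle. For a single quasi-symmetric kernel, this route to weak-type estimates appears in Quinn and Verbitsky \cite{QV}. Equilibrium measures for non-symmetric kernels go back to Kishi \cite{Ki63}, and we need only the finite case.

\begin{lem}\label{lem:equilibrium}
Let $E$ be finite, and let $G:E\times E\to[0,\infty)$ be positive on the diagonal. There is $a:E\to[0,\infty)$ such that $V(y)=\sum_xa(x)G(x,y)$ is at least $1$ on $E$ and equals $1$ on the support of $a$.
\end{lem}

\begin{proof}
Consider the continuous map sending $a$ to the function
$$y\mapsto\max\{0,\ a(y)+(1-V(y))/G(y,y)\}.$$
Since $V(y)\ge a(y)G(y,y)$, it preserves the box $\prod_y[0,1/G(y,y)]$. By Brouwer's theorem it has a fixed point, and a fixed point has the required properties.
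\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:maximal}]
We may assume that $u\ge0$ and that there are finitely many weights, all supported in $[0,N]$. Fix a class $Q$ of level $N$, and let $E\subset Q$ be the set where the supremum exceeds $t$. It suffices to prove that $t\,v(E)\le(1+2C)u(Q)$. Assume $E\ne\emptyset$.

For $x\in E$ choose a weight $w_x$ witnessing that $x\in E$, and put $G(x,y)=w_x(d(x,y))$ for $y\in Q$. Take $a$ from Lemma \ref{lem:equilibrium}, and define $V$ on all of $Q$ by the same formula. We claim that
\begin{equation}\label{eq:maxprinciple}
V\le1+2C\quad\text{on }Q.
\end{equation}

Let $y\in Q$, let $z$ be a point of the support of $a$ nearest to $y$, and put $k=d(y,z)$. If $d(x,y)>k$, then $d(x,y)=d(x,z)$. So such points $x$ contribute at most $V(z)=1$ to $V(y)$.

The other points of the support are at distance exactly $k$ from $y$. Put $b(x)=a(x)I_k(w_x)$ on $[y]_k\cap E$, extend $b$ by zero to $[y]_k$, and let $|b|$ be its total mass. By admissibility, these other points contribute at most $C|b|$. As $V=1$ on the support of $b$, Lemma \ref{lem:energy} gives
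$$|b|=\sum_{x'}b(x')V(x')\ge\sum_{x\in[y]_k\cap E}a(x)\sum_{x'}w_x(d(x,x'))b(x')\ge\sum_xb(x)c(x)\ge\frac{|b|^2}{2}.$$
Thus $|b|\le2$, which proves \eqref{eq:maxprinciple}.

Using $V\ge1$ on $E$, and then the choice of the weights $w_x$, we conclude that
\begin{align*}
t\,v(E)&\le t\sum_{x\in E}a(x)\sum_{y\in Q}G(x,y)v(\{y\})\\
&\le\sum_{x\in E}a(x)\sum_{y\in Q}G(x,y)u(\{y\})\le(1+2C)u(Q).\qedhere
\end{align*}
\end{proof}

\subsection{A criterion for divergence}

Fix sets $O_n\subset\{0,\dots,n-1\}$, and define $W_n$ as in Theorem \ref{thm:holes}.

\begin{defn}
Let $v\ge0$ and $0<\epsilon\le1/2$. A class $Q$ of level $n\ge1$ is \emph{$\epsilon$-deficient} if it has a subclass $Q'$ such that
$$v\big(\{y\in Q':W_nv(y)<\epsilon B_nv(y)\}\big)>(1-\epsilon)\,v(Q).$$
We call the points of this set \emph{light}. The subclass $Q'$ is unique, since it carries more than half of the mass.
\end{defn}

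\begin{lem}\label{lem:diverge}
Let $v\in L^1(\eta)$ be positive, and let $N_i\ge i$ be integers. Let $\Omega_i$ be the union of the $2^{-i}$-deficient classes with level in $[i,N_i]$. There is $u\ge0$ in $L^1(\eta)$ such that $\limsup_nW_nu/W_nv=\infty$ at almost every point lying in infinitely many $\Omega_i$.
\end{lem}

\begin{proof}
Any two classes are nested or disjoint. So $\Omega_i$ is partitioned by the maximal classes $Q$ among those defining it. On each of these, let $u_i$ be the multiple of $v1_{Q\setminus Q'}$ with $u_i(Q)=v(Q)$. Put $u_i=0$ off $\Omega_i$. Then $\|u_i\|_1\le\|v\|_1$.

If $Q$ has level $n$ and $y\in Q$ is light, then
$$W_nu_i(y)\ge S_nu_i(y)=B_nv(y)>2^iW_nv(y).$$
The remaining points of $\Omega_i$ have $\eta_v$-measure at most $2^{-i}\|v\|_1$. By the Borel--Cantelli lemma, $u=\sum_ii^{-2}u_i$ is as required.
\end{proof}

\section{Radial averages for the free group}\label{sec:free}

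The map $g\mapsto g^{-1}\xi$ is a bijection from $H_\xi$ onto the set of words $\xi'$ that agree with $\xi$ at all but finitely many places. If $k$ is the last place where they differ, then $g=\xi_1\cdots\xi_k(\xi'_1\cdots\xi'_k)^{-1}$ has length $2k$. In any boundary system, the sets
$$[(x,\xi)]_k=\{g^{-1}(x,\xi):g\in H_\xi,\ |g|\le2k\}$$
are therefore classes as in \S\ref{sec:er}, with $q=2r-1$. The two definitions of $S_k$ agree.

\subsection{Convergence}

\begin{proof}[Proof of sufficiency in Theorem \ref{thm:weights}]
Since $W_{w_n}v\ge w_n(0)v$, condition (a) implies \eqref{eq:flat} everywhere. Apply Theorem \ref{thm:pointwise}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:holes}(1)]
Suppose $|O_n|\le N$ for all $n$. Let $w_n$ be the indicator of $\{0\}\cup([1,n]\setminus O_n)$. In \eqref{eq:energy}, the energy is divided by $q$ at each zero of $w_n$ and is otherwise unchanged. So $w_n$ is $q^N$-admissible. If $\min O_n\to\infty$, then (a) holds and $W_n=W_{w_n}$ for large $n$, and we are done.

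In general, take a point where $\sum_kS_kv=\infty$. Given $M$, there are $N+1$ disjoint finite sets of indices, on each of which $S_kv$ sums to at least $M$. For each $n$, one of these sets avoids $O_n$. Hence $W_nv\to\infty$, and \eqref{eq:flat} holds. Removing the term $k=0$ does not change the limit of the ratio.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spheres}(2)]
Write $R=R(u,v)$. By \eqref{eq:mart},
$$S_nu-RS_nv=(B_nu-RB_nv)-(B_{n-1}u-RB_{n-1}v)=o(B_nv).$$
This gives sufficiency.

For necessity take $O_n=\{0,\dots,n-1\}$. If $S_nv(y)<\epsilon B_nv(y)$, then $[y]_n$ is $\epsilon$-deficient, with $Q'=[y]_{n-1}$. So we may choose $N_i$ such that $\Omega_i$ covers $\{\liminf S_nv/B_nv=0\}$ up to $\eta_v$-measure $2^{-i}$. Now apply Lemma \ref{lem:diverge}.
\end{proof}

\subsection{A family of boundary measures}\label{sec:nuJ}

For $J\subset\{1,2,\dots\}$, let $\nu_J$ be the law of the following random reduced word. The letter $\xi_1$ is uniform. If $k\in J$, then $\xi_{k+1}$ is uniform among the letters other than $\xi_k^{-1}$. If $k\notin J$, then $\xi_{k+1}=\xi_k$.

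Let $\eta_J$ be a convex combination, with positive coefficients, of all the translates $g\nu_J$. It is quasi-invariant, so it defines a boundary system with $X$ a point. Put $v_J=d\nu_J/d\eta_J$. All cylinders of a given length with positive $\nu_J$-measure have the same measure. Hence, $\nu_J$-almost everywhere,
\begin{equation}\label{eq:nuJ}
B_kv_J=q\,B_{k-1}v_J\quad(k\in J),\qquad B_kv_J=B_{k-1}v_J\quad(k\notin J).
\end{equation}

\subsection{Necessity of the conditions}

\begin{proof}[Proof of necessity in Theorem \ref{thm:weights}]
Suppose $(w_n)$ is ratio ergodic. Let $v\ge0$ and $v_0>0$ be integrable. Then $R(v,v_0)>0$ a.e.\ on $\{v>0\}$. Dividing numerator and denominator by the corresponding sum for $v_0$, we see that, for every $u\in L^1(\eta)$,
\begin{equation}\label{eq:nonneg}
\lim_n\frac{W_{w_n}u}{W_{w_n}v}=\lim_n\frac{B_nu}{B_nv}\quad\text{is finite a.e.\ on }\{v>0\}.
\end{equation}

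Take $X=\FF$ with counting measure, times $\nu$. Let $v=1_{\{e\}}$ and $u=1_{\{g^{-1}\}}$, where $|g|=2k$. The points $(e,\xi)$ with $g\in H_\xi$ have positive measure, and there \eqref{eq:nonneg} says that $w_n(k)/w_n(0)\to1$. This proves (a).

Normalize $w_n(0)=1$, and suppose that (b) fails. Starting with $N_0=0$, choose inductively an increasing sequence $n_i$, and integers $k_i\le N_i$, so that $w=w_{n_i}$ satisfies
$$\tfrac12\le w\le2\ \text{ on }[0,N_{i-1}],\qquad w(k_i)\ge5^iI_{k_i}(w),\qquad \operatorname{supp}w\subset[0,N_i].$$
For $k\le N_{i-1}$ we have $I_k(w)\ge1/2$, so $k_i>N_{i-1}$. Define $J$ by
$$J\cap(N_{i-1},N_i]=\{k\in(N_{i-1},k_i]:w(k)<I_{k-1}(w)\}.$$
If $w(k)<I_{k-1}(w)$, then $w(k)\le I_k(w)$. Hence $k_i\notin J$.

Let $v=v_J$, fix $i$, and put $w=w_{n_i}$. By \eqref{eq:nuJ}, we have $\sum_{j\le k}w(j)S_jv=e_kB_kv$ almost everywhere for $\nu_J$. Here $e_0=1$, and
$$e_k=\frac{e_{k-1}+(q-1)w(k)}{q}\quad(k\in J),\qquad e_k=e_{k-1}\quad(k\notin J).$$
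For $k\le N_{i-1}$ we have $e_k\le2\le4I_k(w)$. For $N_{i-1}<k\le k_i$, the numbers $I_k(w)$ obey the same recursion as $e_k$, so the bound $e_k\le4I_k(w)$ persists. Since $S_kv=0$ for $k_i<k\le N_i$, we obtain
$$W_wv\le4I_{k_i}(w)\,B_{k_i}v .$$

Because $k_i\notin J$, the $v$-mass of a class $Q$ of level $k_i$ is carried by one subclass $Q'$. Let $u_i$ be the multiple of $1_{Q\setminus Q'}$ with $u_i(Q)=v(Q)$. Then $\|u_i\|_1=1$, and $S_{k_i}u_i=B_{k_i}v$ almost everywhere for $\nu_J$. For $u=\sum_i2^{-i}u_i$ we get
$$W_{w_{n_i}}u\big/W_{w_{n_i}}v\ge\tfrac14(5/2)^i,$$
contradicting \eqref{eq:nonneg}.
\end{proof}

\section{Counterexamples for the uniform measure}\label{sec:counter}

We now prove Theorems \ref{thm:spheres}(1) and \ref{thm:holes}(2). As in \cite{Ho13}, the action is built in stages. The difficulty here is that $\xi$ is independent of $x$, so that the action cannot be adapted to the boundary point. Throughout this section we fix sets $O_n$ with $\sup_n|O_n|=\infty$.

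\subsection{Schreier graphs and non-backtracking walks}

A transitive $\FF$-set $X$ is the vertex set of a connected $(q+1)$-regular Schreier graph, with an edge from $x$ to $s^{-1}x$ for each letter $s$. A point $(x,\xi)$ is the same as a non-backtracking ray $e_1e_2\cdots$, with vertices $x_t=(\xi_1\cdots\xi_t)^{-1}x$. Two rays lie in one class of level $k$ exactly when their edges $e_t$ agree for all $t>k$.

Give $X$ counting measure $\lambda$ and let $\eta=\lambda\times\nu$, so that $D=1$ on $\cR$. If $v$ is a probability vector on $X$, then $\eta_v$ is the law $\PP$ of the non-backtracking random walk with initial distribution $v$. This walk is a Markov chain on the directed edges, and $\cR$-invariant sets are its tail events.

\begin{lem}\label{lem:chain}
In an infinite Schreier graph, the non-backtracking walk almost surely exits any finite set. If simple random walk is recurrent and the graph has a loop, then $\cR$ is ergodic.
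\end{lem}

\begin{proof}
We first show that a recurrent communicating class of the chain contains every edge. Counting measure on edges is invariant. Its restriction to the class is excessive, hence invariant by recurrence. So no transition enters the class from outside, and none leaves it. Any two edges ending at the same vertex have a common successor, since $q\ge2$. Thus if one edge into a vertex lies in the class, so do all edges into and out of that vertex. The assertion follows by connectedness. In particular an infinite graph has no finite recurrent class, which gives the first statement.

Fix a vertex $o$. Lifting to the tree shows that, for each of the two walks started at $o$, the expected number of visits to $o$ is comparable to $\sum_{go=o}q^{-|g|}$. So if simple random walk is recurrent, the chain has a recurrent state, and is therefore irreducible and recurrent. A loop is its own successor, so the chain is aperiodic. An irreducible, aperiodic, recurrent countable chain has trivial tail $\sigma$-algebra for every initial distribution, by the theorem of Blackwell and Freedman \cite{BF64}.
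\end{proof}

\subsection{Graphs with handles}

Let $K$ be a finite connected set of vertices in an infinite Schreier graph. Its \emph{tree completion} keeps the edges inside $K$ and attaches a separate tree to each edge leaving $K$. The \emph{height} $\ell(x)$ is the distance from $x$ to $K$. Each vertex outside $K$ has one edge going down and $q$ edges going up.

Fix $h\ge2$. We insert a \emph{handle} at a vertex $y\notin K$ as follows. Choose two ascending paths of length $h$ from $y$, with different first edges and different last labels. Call their endpoints $z$ and $z'$. Delete $z'$ and one child of $z$, together with everything above them, and redirect the last edge of the second path to $z$. For the appropriate choice of child, the result is again a Schreier graph. We call $z$ a \emph{junction}. It has two edges going down and $q-1$ going up, and it separates the vertices above it from $K$.

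Let $\Lambda$ be a finite set of integers greater than $h$, with gaps greater than $h$. Starting with the tree completion, and taking $j\in\Lambda$ in increasing order, insert a handle at every vertex of height $j-h$. Call the resulting graph $\cG_\Lambda$.

Run the walk from any initial distribution on $K$. By Lemma \ref{lem:chain} it eventually exceeds height $\max\Lambda$, and from then on it only ascends. So its \emph{delay} $\Delta=\lim_t(t-\ell(x_t))$ is finite. Let $d_j$ be the expected number of steps from height $j+1$ to height $j$.

\begin{lem}\label{lem:delay}
If $j<\max\Lambda$ and $j^+$ is the least element of $\Lambda$ above $j$, then $d_j\le q^{-(j^+-1-j)}$. Moreover $\EE\Delta\le\kappa+3|\Lambda|$, where $\kappa>0$ depends only on the graph induced on $K$.
\end{lem}

\begin{proof}
The numbers $d_j$ are finite, since the chain is absorbed from a finite set of states, and they vanish for $j\ge\max\Lambda$. The expected number of steps from height $j-1$ to height $j$ is $d_{j-1}+1$. For $j\ge1$ it follows that
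$$d_{j-1}=\frac{d_j}{q}\quad(j\notin\Lambda),\qquad d_{j-1}\le\frac{2d_j+d_{j-1}+1}{q}\quad(j\in\Lambda).$$
As $q\ge3$, the second inequality gives $d_{j-1}\le d_j+1/2$. If $j\in\Lambda$, then $j+1\notin\Lambda$, so $d_j\le d_{j+1}/3$. By downward induction, $d_j\le1$ for all $j$. The first claim follows, and hence $\sum_jd_j\le\frac32|\Lambda|$.

The delay equals twice the number of downward steps, plus the number of steps inside $K$. The expected number of sojourns in $K$ is $1+d_0\le2$. By Lemma \ref{lem:chain}, the expected length of each is bounded in terms of $K$.
\end{proof}

\subsection{Producing deficient classes}

The idea is to make rays merge at times belonging to $O_n$, and at almost no other times. Junctions at prescribed heights do this only for rays with one particular delay. After $T$ attempts the delay is spread over $O(T)$ values, so the next attempt succeeds with probability of order at least $1/T$. This is enough, because the harmonic series diverges.

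\begin{prop}\label{prop:deficient}
Let $K$ be as above, let $v$ be a probability vector on $K$, and let $0<\epsilon\le1/2$ and $N_0\ge1$. There are $h$, $\Lambda$ and $N\ge N_0$ such that, in $\cG_\Lambda$, the union of the $\epsilon$-deficient classes with level in $[N_0,N]$ has probability at least $1-\epsilon$.
\end{prop}

\begin{proof}
Fix $m$ with $2^{1-m}<\epsilon$, and put
$$p=2q^{-h},\qquad c=\big(p(q-1)/q\big)^m,\qquad \beta=q^{1-h}+mp .$$
Since $\beta^{m+1}/c=O(q^{-h})$, we can fix $h$ with $2^m\beta^{m+1}\le c\epsilon/4$.

Starting from $\Lambda_0=\emptyset$, we construct sets $\Lambda_T$ of size $mT$ and integers $N_T\ge\max\Lambda_T$. Let $\Omega_T$ be the event that the walk in $\cG_{\Lambda_T}$ lies in an $\epsilon$-deficient class with level in $[N_0,N_T]$. This event is determined by the first $N_T+1$ steps, and is unaffected by changes to the graph above height $N_T+1$. We show that if $\PP(\Omega_T)<1-\epsilon$, then the next stage can be chosen with
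\begin{equation}\label{eq:gain}
\PP(\Omega_{T+1})\ge\PP(\Omega_T)+\frac{c\epsilon}{8L},\qquad L=\lceil2(\kappa+3mT)/\epsilon\rceil .
\end{equation}
These increments have infinite sum, so the proposition will follow.

\medskip\noindent\emph{Step 1: the candidate graphs.}
Let $\ell_0=N_T+2$, and let $\Delta_0$ be the value of $t-\ell(x_t)$ when the walk first reaches height $\ell_0$. In $\cG_{\Lambda_T}$ we have $\Delta_0=\Delta$. So Lemma \ref{lem:delay} and Markov's inequality give
\begin{equation}\label{eq:spread}
\PP(\Omega_T^c\cap\{\Delta_0<L\})\ge\epsilon/2 .
\end{equation}
As $|O_n|$ is unbounded, some $O_n$ contains $j_1<\dots<j_m$ with gaps greater than $h$, and with $j_1$ so large that
$$j_1>\ell_0+L+h,\qquad \gamma:=q^{-(j_1-L-\ell_0)}\le\frac{c\epsilon}{8\cdot2^mL}.$$
For each integer $0\le\tau<L$, put $\Lambda^\tau=\Lambda_T\cup\{j_1-\tau,\dots,j_m-\tau\}$. Call the junctions at these $m$ heights \emph{new}. The joint law of $\Omega_T$ and $\Delta_0$ is the same in all the graphs $\cG_{\Lambda^\tau}$.

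In $\cG_{\Lambda^\tau}$, let $Z_\tau$ be the event that $\Delta=\tau$ and that the walk eventually lies above a new junction at each of the $m$ heights. This is a tail event. Let $Z'_\tau\subset Z_\tau$ consist of the \emph{straight} rays, those which only ascend after first reaching height $\ell_0$. An ascending walk meets a junction at a given height with probability $p$, and then continues upward with probability $(q-1)/q$. Therefore
\begin{equation}\label{eq:straight}
\PP(Z'_\tau\setminus\Omega_T)=c\,\PP(\Omega_T^c\cap\{\Delta_0=\tau\}).
\end{equation}

\medskip\noindent\emph{Step 2: rays that are not straight.}
A walk ascending from height $\ell_0$ visits some new junction with probability at most $mp\le\beta$. After any visit to a new junction, the conditional probability of another such visit is also at most $\beta$. Indeed, the walk makes $h$ consecutive downward steps with probability at most $q^{1-h}$. Otherwise it either leaves the junction upward, or turns upward into a side branch of the handle, which contains no junction of the same height. It then meets a higher junction with probability at most $mp$.

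A walk that ends above $m$ new junctions visits each of them. If it is not straight, then it makes at least $m+1$ visits to new junctions. To see this, note that its first downward step after reaching height $\ell_0$ starts at a new junction. Either this is not one of the $m$ junctions, or it is one of them and must be visited again.

Consider a walk in $\cG_{\Lambda^0}$ ascending from height $\ell_0$. Let $\pi(s)$, for $s\ge1$, be the probability that it never returns to height $\ell_0$, ends above $m$ new junctions, and acquires additional delay $s$. We have just shown that $\sum_s\pi(s)\le\beta^{m+1}$.

The part of $\cG_{\Lambda^\tau}$ above a vertex of height $\ell_0$ is isomorphic to the part of $\cG_{\Lambda^0}$ above a vertex of height $\ell_0+\tau$. So the analogous probability in $\cG_{\Lambda^\tau}$ is at most $\pi(s)$. Also, by Lemma \ref{lem:delay}, the walk in $\cG_{\Lambda^\tau}$ descends to height $\ell_0$ with probability at most $\gamma$. Thus
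$$\PP(Z_\tau\setminus Z'_\tau)\le\gamma+\sum_s\PP(\Delta_0=\tau-s)\,\pi(s).$$
Summing over $\tau$, and using \eqref{eq:spread} and \eqref{eq:straight}, we find
$$\sum_{\tau<L}\Big(\PP(Z'_\tau\setminus\Omega_T)-2^m\PP(Z_\tau\setminus Z'_\tau)\Big)\ge\frac{c\epsilon}2-2^m\beta^{m+1}-2^mL\gamma\ge\frac{c\epsilon}8 .$$
Choose $\tau$ for which the summand is at least $c\epsilon/(8L)$. Put $\Lambda_{T+1}=\Lambda^\tau$ and $N_{T+1}=n$.

\medskip\noindent\emph{Step 3: deficiency.}
Let $Q\subset Z_\tau$ be a class of level $n$. We disregard the rays starting outside $K$, which have no mass. The straight rays of $Q$ pass at time $n$ through a common vertex of height $n-\tau>j_m-\tau$. That vertex has only one downward edge, so these rays lie in one subclass $Q'$.

From this vertex there are exactly $2^m$ descending paths to height $\ell_0$, one for each choice of sides in the $m$ handles. They all end at the same vertex. So the straight rays of $Q$ split into $2^m$ blocks of equal mass $b$, according to the path used. Two rays in different blocks differ for the last time on an edge entering a new junction. Their distance is therefore one of the numbers $j_i\in O_n$.

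Suppose that $b>0$ and that the non-straight rays of $Q$ have mass at most $b$. For a straight ray $y$, the sum $W_nv(y)$ omits all blocks but that of $y$. Hence
$$W_nv(y)\le2b\le2^{1-m}v(Q)<\epsilon B_nv(y).$$
The straight rays carry a fraction at least $2^m/(2^m+1)>1-\epsilon$ of the mass. So $Q$ is $\epsilon$-deficient.

In every other class $Q\subset Z_\tau$, the straight mass is at most $2^m$ times the non-straight mass. Consequently
$$\PP(\Omega_{T+1}\setminus\Omega_T)\ge\PP(Z'_\tau\setminus\Omega_T)-2^m\PP(Z_\tau\setminus Z'_\tau),$$
and \eqref{eq:gain} follows.
\end{proof}

\subsection{The construction}

\begin{proof}[Proof of Theorems \ref{thm:spheres}(1) and \ref{thm:holes}(2)]
We construct finite connected sets $K_1\subset K_2\subset\cdots$, each lying in an infinite Schreier graph, starting with $K_1=\{o\}$ in the Cayley graph. Once such a set is chosen, the edges inside it are never changed. We also choose numbers $\alpha_i>0$, and put $v_i=\sum_{j\le i}\alpha_j1_{K_j}$. Stage $i$ has three steps.

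\smallskip\noindent(i) Choose $\alpha_i$ with $\alpha_i|K_i|\le2^{-i}$ and with $\alpha_i\le2^{j-i}\theta_j$ for all $j<i$; the numbers $\theta_j$ are defined below. Apply Proposition \ref{prop:deficient} to $K_i$ and $v_i/\|v_i\|_1$, with $\epsilon=2^{-i}$ and $N_0=i$. Call the resulting upper bound $N_i$, and let $K'_i$ be the set of vertices of height at most $N_i+1$.

Only finitely many paths of length $N_i+1$ start in $K_i$, a class of level $n$ has $q^n$ points, and the inequalities defining deficiency are strict. So there is $\theta_i>0$ such that the classes just obtained remain $2^{-i}$-deficient for every function $v$ on the vertices with $0\le v-v_i\le\theta_i$, in every Schreier graph extending $K'_i$.

\smallskip\noindent(ii) Pass to the tree completion of $K'_i$. Choose $n_i\ge i$ so that the walk started at any vertex of $K'_i$ is outside $K'_i$ at time $n_i$ with probability at least $1-2^{-i}$. Let $K''_i$ be the set of vertices of height at most $2n_i$, and put $A_i=K''_i\setminus K'_i$.

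Suppose a ray from $K'_i$ is outside $K'_i$ at time $n_i$. It reaches $x_{n_i}$ along the unique edge from below. Every ray at distance exactly $n_i$ from it reaches $x_{n_i}$ from above, and so has been descending from the start. All such rays therefore start in $A_i$.

\smallskip\noindent(iii) Keep $K''_i$, and extend each edge leaving it to a separate half-line with the same label. Let the other generators act as loops along that half-line. Simple random walk on this graph is recurrent. Choose $K_{i+1}$ containing a loop and all neighbours of $K''_i$, and so large that simple random walk from $o$ makes at least $i$ expected visits to $o$ before leaving $K_{i+1}$.

\smallskip
The union $X=\bigcup_iK_i$ is a recurrent Schreier graph with a loop. By Lemma \ref{lem:chain}, $\cR$ is ergodic.

The sets $A_i$ are disjoint. Put $A=\bigcup_iA_{2i}$. By (ii) and the Borel--Cantelli lemma, for almost every ray and all large $i$, the ratio $S_{n_i}(1_Av)/S_{n_i}v$ is $1$ for even $i$ and $0$ for odd $i$. This holds for every positive $v\in\ell^1(X)$, and proves Theorem \ref{thm:spheres}(1).

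Now take $v=\sum_i\alpha_i1_{K_i}$. It is positive and summable, and $0\le v-v_i\le\theta_i$. By (i), the sets $\Omega_i$ of Lemma \ref{lem:diverge} satisfy
$$\eta_v(Y\setminus\Omega_i)\le2^{-i}\|v\|_1+\|v-v_i\|_1\longrightarrow0 .$$
So almost every point lies in infinitely many of them, and that lemma proves Theorem \ref{thm:holes}(2).
\end{proof}

\begin{remark}\label{rem:free}
An ergodic countable relation on a non-atomic space is conservative, so $B_nv\to\infty$ in these examples. To make the action essentially free and non-atomic, multiply $X$ by a Bernoulli shift $Z$. The ratios do not change, and the horospherical relation remains ergodic. Indeed, a bounded invariant function gives a map $f:X\times\partial\FF\to L^2(Z)$ with $f(g^{-1}y)=g^{-1}f(y)$ for $y=(x,\xi)$ and $g\in H_\xi$. By conservativity, for almost every $y$ there is a sequence $g\to\infty$ in $H_\xi$ along which $f(g^{-1}y)\to f(y)$. As $Z$ is mixing, $f(y)$ is a constant function. By ergodicity of $\cR$, this constant does not depend on $y$.
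\end{remark}

\section{A horospherical ratio ergodic theorem for hyperbolic groups}\label{sec:hyp}

We construct finitely many filtrations such that every horospherical ball is close to a class of one of them. This is a Borel version of the adjacent dyadic systems of Hyt\"onen and Kairema \cite{HK12}. The device of absorbing smaller cells into larger ones is familiar from the theory of Borel asymptotic dimension \cite{CJMST}.

\subsection{Horospheres}

For $h\in\dhor\Gamma$ put $P_h(x,y)=d(x,y)-h(x)-h(y)$. Letting $t$ tend to $h$ in \eqref{eq:four} gives
\begin{equation}\label{eq:ultra}
P_h(x,z)\le\max\{P_h(x,y),P_h(y,z)\}+\delta .
\end{equation}
On $H_h$ we have $P_h=d$. Let $\Gamma_h$ be the group of elements $g$ such that $h(gx)=h(x)$ for all $x$.

\begin{lem}\label{lem:packing}
Let $N(a)$ be the cardinality of the ball of radius $a+2\delta+1$ in $\Gamma$. For all integers $n,a\ge0$, a subset of $\{g\in H_h:|g|\le n+a\}$ with mutual distances greater than $n$ has at most $N(a)$ elements. Moreover $|\Gamma_h|\le N(0)$.
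\end{lem}

\begin{proof}
Let $k=\lfloor n/2\rfloor$. Every point has a neighbour at which $h$ is smaller by $1$. So each $g\in H_h$ has an associated point $g'$ with $h(g')=-k$ and $d(g,g')=k$. Then $P_h(g,g')=2k\le n$. If $|g|\le n+a$, two applications of \eqref{eq:ultra} give
$$d(e',g')+2k=P_h(e',g')\le n+a+2\delta .$$
Thus $d(e',g')\le a+2\delta+1$. Elements at distance greater than $n$ have distinct associated points, which gives the first claim.

For $g\in\Gamma_h$ with $|g|\le n$, we may take $g'=ge'$. These points are distinct, so there are at most $N(0)$ such elements $g$, whatever the value of $n$.
\end{proof}

For $g\in H_h$ we have $H_{g^{-1}h}=g^{-1}H_h$. On each class of the horospherical relation of $\dhor\Gamma$, define
$$\rho(h,h')=\min\{|g|:g\in H_h,\ g^{-1}h=h'\}.$$
This is a Borel metric with finite balls, which we denote by $\mathcal B(h,n)$. By \eqref{eq:ultra},
$$\rho(h,h'')\le\max\{\rho(h,h'),\rho(h',h'')\}+\delta .$$
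Lifting to $H_h$, we see that $\mathcal B(h,n+a)$ contains at most $N(a)$ points with mutual distances greater than $n$.

\subsection{Systems of cubes}

We use two results of Kechris, Solecki and Todorcevic \cite[\S4]{KST}. A locally finite Borel graph has a Borel maximal independent set. A Borel graph of degree at most $N$ has a proper Borel colouring with $N+1$ colours.

For each $n\ge0$, choose a maximal Borel set $Z_n\subset\dhor\Gamma$ in which distinct related points are at distance greater than $n$. Colour $Z_n$ with $N(3\delta)+1$ colours, so that distinct related points of the same colour are at distance greater than $n+3\delta$. For $z\in Z_n$, the \emph{type} of $(z,n)$ consists of the colour of $z$ and the residue of $n$ modulo $3\delta+1$. There are finitely many types.

Define the \emph{cube} $Q(z,n)$ of scale $n$ by induction on $n$. It is the union of $\mathcal B(z,n+\delta)$ with all cubes of the same type and smaller scale that meet this ball.

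\begin{lem}\label{lem:cubes}
We have $Q(z,n)\subset\mathcal B(z,n+2\delta)$. Cubes of the same type and scale with different centres are disjoint. If two cubes of the same type and different scales meet, then the one of smaller scale is contained in the other.
\end{lem}

\begin{proof}
We argue by induction on $n$. A cube of the same type and smaller scale $n'$ has diameter at most $n'+3\delta<n$. If it meets $\mathcal B(z,n+\delta)$, it therefore lies in $\mathcal B(z,n+2\delta)$. This proves the first claim. If two cubes of scale $n$ meet, their centres are within $n+3\delta$ of each other, which proves the second.

Let $Q'$ be a cube of the same type and smaller scale that meets $Q(z,n)$. If $Q'$ meets $\mathcal B(z,n+\delta)$, it lies in $Q(z,n)$ by definition. Otherwise it meets a cube $Q''\subset Q(z,n)$, of the same type and of scale less than $n$, which does meet that ball. By induction $Q'$ and $Q''$ are nested. As $Q'$ misses the ball, we must have $Q'\subset Q''$.
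\end{proof}

\subsection{Proof of Theorem \ref{thm:hyp}}

For each $h$ and $n$, choose in a Borel way a point $z\in Z_n$ with $\rho(h,z)\le n$. Let $i(h,n)$ be the type of $(z,n)$, and put $Q_n(h)=Q(z,n)$. Then
\begin{equation}\label{eq:sandwich}
\mathcal B(h,n)\subset Q_n(h)\subset\mathcal B(h,n+3\delta).
\end{equation}
For $n\ge\max_{k\in\Gamma_h}|k|$, define
$$F_n(h)=\{g\in H_h:g^{-1}h\in Q_n(h)\}.$$
For the finitely many smaller values of $n$, let $F_n(h)$ be the horospherical ball of radius $n$.

In the first case, $F_n(h)$ contains this ball by \eqref{eq:sandwich}. Each $g\in F_n(h)$ can be written as $kg_0$, with $k\in\Gamma_h$ and $|g_0|\le n+3\delta$. Applying \eqref{eq:ultra} to $e,k,g$ gives $|g|\le n+4\delta$. This proves the stated inclusions.

Fix a type $i$. Declare $(x,h)$ and $g^{-1}(x,h)$ to be $\cE^i_n$-related if $g\in H_h$ and if $h$ and $g^{-1}h$ are either equal or lie in a common cube of type $i$ and scale at most $n$. By Lemmas \ref{lem:packing} and \ref{lem:cubes}, this defines an increasing sequence of Borel equivalence relations with finite classes. Let $\cE^i\subset\cR$ be their union.

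If $i=i(h,n)$ and $n$ is large, the points $g^{-1}(x,h)$ with $g\in F_n(h)$ form the $\cE^i_n$-class of $(x,h)$. Each occurs equally often, namely as many times as the order of the stabilizer of $x$ in $\Gamma_h$. Hence the ratio in the theorem equals
$$\EE_{\eta_v}[u/v\mid\cE^i_n](x,h),\qquad i=i(h,n).$$
For each fixed $i$, these expectations converge a.e.\ to $\EE_{\eta_v}[u/v\mid\cE^i]$, by \eqref{eq:mart}.

Let $Y_i$ be the set of points whose $\cE^i$-class is their entire $\cR$-class. It is Borel and $\cR$-invariant, and the two relations coincide on it. So $\EE_{\eta_v}[u/v\mid\cE^i]=R(u,v)$ a.e.\ on $Y_i$. If $i(h,n)=i$ for infinitely many $n$, then $(x,h)\in Y_i$ by \eqref{eq:sandwich}. Thus every type that occurs infinitely often gives the limit $R(u,v)$. As there are finitely many types, the whole sequence converges to $R(u,v)$. \qed

\subsection{The balls themselves}

\begin{example}\label{ex:balls}
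Let $\Gamma=\FF$, generated by all words of length $1$ or $2$. We keep the notation $|g|$, $H_\xi$ and $B_n$ for the free basis, so the new length is $\lceil|g|/2\rceil$. The horofunctions are $\lceil b_\xi/2\rceil$ and $\lfloor b_\xi/2\rfloor$. Thus $\dhor\Gamma$ consists of two copies of $\partial\FF$, which are exchanged by elements of odd length. Put the same quasi-invariant probability measure on both copies, and let $X$ be a point. Let $v=1$, and let $u$ be the indicator of the first copy.

At $h=\lfloor b_\xi/2\rfloor$ the horosphere is $\{b_\xi\in\{0,1\}\}$. Its ball of radius $n$ has two parts. The first consists of the $g\in H_\xi$ with $|g|\le2n$. The second consists of the products $gs$, where $g\in H_\xi$, $|g|\le2n-2$, and $s$ is a letter other than $(g^{-1}\xi)_1$. The ratio over this ball is therefore
$$\frac{B_{n-1}f}{B_n1+B_{n-1}f},\qquad\text{where }f(\xi)=\sum_{s\ne\xi_1}\hT^s1(\xi).$$

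For the uniform measure we have $f=1$, so the ratio equals $1/(q+1)$. But $\cR$ is ergodic, so $R(u,v)=1/2$. Thus the limit is not the conditional expectation.

Now use the measure $\eta_J$ of \S\ref{sec:nuJ}, with $J$ the even numbers. By \eqref{eq:mart}, both $B_nf/B_n1$ and $B_nv_J/B_n1$ have positive finite limits $\nu_J$-almost everywhere. By \eqref{eq:nuJ}, the quotient $B_n1/B_{n-1}1$ then accumulates at both $1$ and $q$. So the ratios over balls diverge on a set of positive measure.
\end{example}

We close with the case that Theorems \ref{thm:holes} and \ref{thm:weights} leave undecided.

\begin{question}
Which sequences of weights, not necessarily with values in $\{0,1\}$, satisfy the ratio ergodic theorem when only the product measures $\lambda\times\nu$ are allowed?
\end{question}

\begin{thebibliography}{CJMST}

\bibitem[AP24]{AP24} N. Avraham-Re'em and G. Peterzil, \emph{Uncountable hyperfiniteness and the random ratio ergodic theorem}, arXiv:2409.02781.

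\bibitem[BF64]{BF64} D. Blackwell and D. Freedman, \emph{The tail $\sigma$-field of a Markov chain and a theorem of Orey}, Ann. Math. Statist. 35 (1964).

\bibitem[BN14]{BN14} L. Bowen and A. Nevo, \emph{A horospherical ratio ergodic theorem for actions of free groups}, Groups Geom. Dyn. 8 (2014); arXiv:1207.3569.

\bibitem[BN15]{BN15} L. Bowen and A. Nevo, \emph{von Neumann and Birkhoff ergodic theorems for negatively curved groups}, Ann. Sci. \'Ec. Norm. Sup\'er. 48 (2015); arXiv:1303.4109.

\bibitem[CJMST]{CJMST} C. Conley, S. Jackson, A. Marks, B. Seward and R. Tucker-Drob, \emph{Borel asymptotic dimension and hyperfinite equivalence relations}, Duke Math. J. 172 (2023); arXiv:2009.06721.

\bibitem[Da19]{Da19} A. I. Danilenko, \emph{Weak mixing for nonsingular Bernoulli actions of countable amenable groups}, Proc. Amer. Math. Soc. 147 (2019); arXiv:1807.05905.

\bibitem[Fe07]{Fe07} J. Feldman, \emph{A ratio ergodic theorem for commuting, conservative, invertible transformations with quasi-invariant measure summed over symmetric hypercubes}, Ergodic Theory Dynam. Systems 27 (2007).

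\bibitem[Ho10]{Ho10} M. Hochman, \emph{A ratio ergodic theorem for multiparameter non-singular actions}, J. Eur. Math. Soc. 12 (2010); arXiv:0901.3605.

\bibitem[Ho13]{Ho13} M. Hochman, \emph{On the ratio ergodic theorem for group actions}, J. Lond. Math. Soc. 88 (2013); arXiv:1208.1002.

\bibitem[HK12]{HK12} T. Hyt\"onen and A. Kairema, \emph{Systems of dyadic cubes in a doubling metric space}, Colloq. Math. 126 (2012).

\bibitem[KST99]{KST} A. S. Kechris, S. Solecki and S. Todorcevic, \emph{Borel chromatic numbers}, Adv. Math. 141 (1999), 1--44.

\bibitem[Ki63]{Ki63} M. Kishi, \emph{Maximum principles in the potential theory}, Nagoya Math. J. 23 (1963).

\bibitem[MS20]{MS20} T. Marquis and M. Sabok, \emph{Hyperfiniteness of boundary actions of hyperbolic groups}, Math. Ann. 377 (2020); arXiv:1907.09928.

\bibitem[NV23]{NV} P. Naryshkin and A. Vaccaro, \emph{Hyperfiniteness and Borel asymptotic dimension of boundary actions of hyperbolic groups}, arXiv:2306.02056.

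\bibitem[QV18]{QV} S. Quinn and I. E. Verbitsky, \emph{A sublinear version of Schur's lemma and elliptic PDE}, Anal. PDE 11 (2018); arXiv:1702.02682.

\bibitem[TZ20]{TZ} A. Tserunyan and J. Zomback, \emph{A backward ergodic theorem along trees and its consequences for free group actions}, arXiv:2012.10522.

\end{thebibliography}

\end{document}
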